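\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Translative Covering Densities of Tetrahedra and Simplices]
{Improved Lower Bounds on Translative Covering Densities of Tetrahedra and Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every covering of space by translates of a tetrahedron has density greater than $1.78$. The best previous lower bound was $27/16=1.6875$, and the thinnest lattice covering has density $125/63=1.984\ldots$. The proof divides space into polytopes attached to the maximal empty tetrahedra and studies how their facets meet. For $n$-dimensional simplices, we raise the asymptotic lower bound from $n/e$ to $e^{-\gamma}n$, where $\gamma$ is Euler's constant.
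\end{abstract}
\maketitle

\section{Introduction}
The problem of filling space with tetrahedra is as old as Aristotle, who believed that regular ones do so exactly. Since they do not, one may ask how densely they can be packed and how thinly they can cover. The packing question became part of Hilbert's 18th problem, and its history is told in \cite{Lagarias}. This paper deals with the covering question for translates.

For a convex body $K$ in $\E^n$, write $\theta^t(K)$ for the infimum of the densities of the coverings of $\E^n$ by translates of $K$, and $\theta^l(K)$ for the same infimum over lattice coverings. Both are affine invariants, and $1\le\theta^t(K)\le\theta^l(K)$. Let $T_n$ be an $n$-dimensional simplex.

In $\E^2$ the answer is known. I. F\'ary \cite{Fary} determined the lattice density of a triangle in 1950, and J. Januszewski \cite{Januszewski} showed in 2010 that other translative coverings are no thinner:
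\[
\theta^t(T_2)=\theta^l(T_2)=\frac32.
\]

In $\E^3$ the lattice case was settled in 2026 by F. Xue \cite{Xue}, who confirmed the conjecture of R. Dougherty and V. Faber \cite{Dougherty} that
\[
\theta^l(T_3)=\frac{125}{63}.
\]
For arbitrary translates, the first nontrivial bound
\[
\theta^t(T_3)\ge1+\frac{\sqrt2}{1152}
\]
was found in 2022 by Y. Li, M. Fu and Y. Zhang \cite{Li}. A. Bezdek \cite{Bezdek} raised it to $1.0075$, and in 2026 J. Wang and F. Xue \cite{Wang} reached $27/16$.

In $\E^n$, C. A. Rogers \cite{Rogers} proved in 1957 that $\theta^t(K)\le n\log n+n\log\log n+5n$ for $n\ge3$. A recent preprint \cite{OpenAI} shows that the order $n\log n$ is attained by certain centrally symmetric bodies. For simplices, the best lower bound so far is that of Wang and Xue \cite{Wang},
\begin{equation}\label{WX}
\theta^t(T_n)\ge(n+1)\Big(\frac n{n+1}\Big)^n\sim\frac ne .
\end{equation}

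We improve \eqref{WX} in dimension three and in high dimensions.

\begin{thm}\label{main}
Every translative covering of $\E^3$ by a tetrahedron has density greater than $1.78$. More precisely,
\[
\theta^t(T_3)\ge\frac{34992}{19655}=1.7803\ldots.
\]
\end{thm}

\begin{thm}\label{high}
Let $n\ge3$, $1\le L\le n$ and $\varepsilon=\frac{L^2}{2n}+(\frac23)^{L-1}$, and let $\gamma$ be Euler's constant. Then
\[
\theta^t(T_n)\ge(n+1)\Big(1-\frac{\gamma+\varepsilon}n\Big)^n .
\]
In particular, $\theta^t(T_n)\ge e^{-\gamma}n-O(\log^2n)$, where $e^{-\gamma}=0.561\ldots$.
\end{thm}

These results do not decide whether $\theta^t(T_3)=125/63$, and they do not close the gap of order $\log n$ for simplices.

Both proofs start from the idea behind \eqref{WX}: assign each point to one facet of a simplex, and average over the position of the simplex. B. Bukh and T.-W. Chao \cite{Bukh} had used the same idea for empty boxes. The cells of Section 2 are those of Scarf's complex \cite{Barany}, which is also a tool in \cite{Xue}, and the polytopes attached to them are familiar from tropical convexity \cite{Develin}. Our count of junctions is in the spirit of the planar count of steps of stair polygons in \cite{Sriamorn}. The passage from $1/e$ to $e^{-\gamma}$ parallels the gain of the Caro--Tuza bound \cite{Caro} over the deletion method for independent sets in hypergraphs.

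\section{Geometric Lemmas}
Let $n\ge3$ and
\[
H=\{(x_0,\dots,x_n)\in\E^{n+1}:\ x_0+\dots+x_n=0\}.
\]
Let $\f_0,\dots,\f_n$ be the orthogonal projections of the standard basis vectors to $H$, and let $\Delta$ be their convex hull. We normalize volume in $H$ so that any $n$ of the $\f_m$ span a parallelepiped of volume $1$. Then $\vol(d\Delta)=(n+1)d^n/n!$.

For $\x,\bc\in H$ we have
\[
\bc=\x+\sum_m s_m(\x)\f_m,\qquad s_m(\x)=\max_j(x_j-c_j)-(x_m-c_m)\ge0 .
\]
Put
\[
h(\x)=\sum_m s_m(\x)=(n+1)\max_j(x_j-c_j).
\]
The dependence on $\bc$ is left implicit. We have $\bc\in d\Delta+\x$ if and only if $h(\x)\le d$. We say that $\x$ \emph{has type $m$} at $\bc$ if $s_m(\x)=0$. A point may have several types.

\begin{lem}\label{generic}
To bound $\theta^t(T_n)$ from below, it suffices to consider coverings $d\Delta+X$ of $H$, for a fixed $d>0$, in which $X$ is a union of finitely many cosets of a lattice $\Lambda$ and
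\begin{equation}\label{gen}
x_i\ne y_i\quad(\x\ne\y),\qquad (x_i-x_j)+(y_j-y_k)+(z_k-z_i)\ne0
\end{equation}
for all distinct $i,j,k$ and all $\x,\y,\z\in X$ that are not all equal.
\end{lem}
\begin{proof}
Take the translates of a given covering that meet a large cube, and repeat them periodically. This increases the density arbitrarily little. After a slight contraction of $X$, the interiors of the translates cover $H$. By compactness, they still do so after a small change of the basis of $\Lambda$ and of the coset representatives. Each condition in \eqref{gen} excludes only a proper linear subspace of these data, and there are countably many conditions.
\end{proof}

Fix such a covering, and let $\rho=|X/\Lambda|/\det\Lambda$. Taking $\z=\y$ in \eqref{gen} shows that two points of $X$ never have two types in common.

A \emph{cell} is a tuple $\tau=(\x^0,\dots,\x^n)$ of points of $X$ such that, with $a_m=x^m_m$,
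\begin{itemize}
\item $x^i_j<a_j$ whenever $i\ne j$;
\item no $\x\in X$ satisfies $x_m<a_m$ for all $m$.
\end{itemize}
We have $\sum a_m\le d$. Otherwise, if $d\Delta+\x$ contains the projection of $(a_0,\dots,a_n)$ to $H$, then $\x$ violates the second condition. In particular, there are finitely many cells modulo $\Lambda$.

For a cell $\tau$ and $\bc\in H$, put $h_m=(n+1)(a_m-c_m)$. Then
\begin{equation}\label{sum}
h_0+\dots+h_n\le(n+1)d .
\end{equation}
If $\x^i$ has type $i$, then $h(\x^i)=h_i$. If it also has type $j\ne i$, then $h_j>h_i$. Let $P_\tau$ be the set of all $\bc$ at which $\x^m$ has type $m$ for every $m$. It is the polytope
\[
P_\tau=\{\bc\in H:\ h_j-h_i\le(n+1)(a_j-x^i_j)\text{ for all }i\ne j\}.
\]

A \emph{labeling} at $\bc$ gives each point of $X$ one of its types as a label. A point $\y$ with label $k$ \emph{excludes} $\x$ if $x_k>y_k$. This implies $h(\x)>h(\y)$. Go through $X$ in order of increasing $h$, and \emph{select} each point that is not excluded by a point already selected. Whether $\x$ is selected depends only on the labels of the points with smaller $h$. In particular, it does not depend on the label of $\x$.

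\begin{lem}\label{select}
Fix $\bc$ and a labeling.

(1) The selected points form a cell, and it is the only cell in which $\x^m$ has label $m$ for every $m$.

(2) Let $\tau$ be any cell and let $b\in\mathbb R$. Suppose that $\x^m$ has label $m$ whenever $h_m\le b$. Then these points are exactly the selected points with $h\le b$.
\end{lem}
\begin{proof}
In (2), the given points do not exclude one another. Any other $\x$ with $h(\x)\le b$ satisfies $x_m\ge a_m$ for some $m$. Then $h_m\le h(\x)\le b$, and $x_m>a_m$ by \eqref{gen}. So $\x$ is excluded by one of the given points, and (2) follows by induction on $h$. Taking $b$ large gives the uniqueness in (1).

Of two points with the same label, one excludes the other. Hence the selected points have different labels. Suppose that some label is missing among them. Then the set of $\z\in H$ with $z_k<y_k$, for every selected $\y$ and its label $k$, contains arbitrarily large balls. It therefore contains a point of $X$, and this point is neither selected nor excluded by a selected point, which is impossible. So each label occurs once. The selected points do not exclude one another and they exclude every other point, so they form a cell.
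\end{proof}

For almost every $\bc$ there is only one labeling. This gives the following.

\begin{cor}\label{tile}
The polytopes $P_\tau$ tile $H$.
\end{cor}

For the rest of this section and in Section 3, let
\[
n=3,\qquad d=\tfrac92,\qquad \{i,j,k,l\}=\{0,1,2,3\}.
\]
The density of the covering is then $\frac{243}4\rho$. We call $6-h(\x)$ the \emph{level} of $\x$.

A \emph{track} of $\x\in X$ is a half-line
\[
\bc(t)=\x+\delta\f_k+\tfrac t2(\f_k+\f_l),\qquad t\ge0,
\]
where $\delta>0$. Along it, $\x$ has types $i$ and $j$ and level $6-\delta-t$, and $t=2\min\{s_k(\x),s_l(\x)\}$. The tracks of $\x$ form twelve families, indexed by the ordered pairs $(k,l)$, and we measure each family by $d\delta$. A point of the track is \emph{active} if $\x$ is selected there under some labeling. The track has two \emph{sides}, according as $\x$ is given the label $i$ or $j$.

A point $\bc$ is a \emph{junction} with \emph{host} $\y$ and \emph{guest} $\x$ if
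\begin{itemize}
\item $\y$ has types $k,j$, the point $\x$ has types $i,j$, and $h(\y)<h(\x)$;
\item both points are selected under some labeling that gives $\y$ the label $k$.
\end{itemize}

\begin{lem}\label{track}
For almost every track of $\x$ the following statements hold.

(1) The active points form an initial segment, which is empty unless $\delta<6$. If it is not empty, its last point is a junction with guest $\x$. The track contains no other junction with guest $\x$.

(2) On side $i$, the active segment is divided into finitely many pieces, each lying in one $P_\tau$ with $\x^i=\x$. Every division point is a junction with host $\x$, labeled $i$. On the following piece, $\x^j$ is the guest of this junction.
\end{lem}
\begin{proof}
Consider the plane spanned by the tracks in the family. The positions at which some $\y\ne\x$ has two given types lie on a line of the form $s_k(\x)=\text{const}$, $s_l(\x)=\text{const}$, or $s_k(\x)-s_l(\x)=\text{const}$. By \eqref{gen}, these lines are distinct from one another and from the line $s_l(\x)=0$. We discard the countably many tracks that lie in one of these lines or pass through an intersection point of two of them. Then at each point of the track at most one $\y\ne\x$ has several types, and none does for $t=0$. Such a $\y$ has exactly two types, one in $\{i,j\}$ and one in $\{k,l\}$.

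Suppose that $\x=\x^i$ is selected at a point of the track, with cell $\tau$. As $t$ decreases, $\x^k$ and $\x^l$ keep their types, and $h_j-h_i>0$ is constant. By Lemma \ref{select}(2) with $b=h(\x)$, the point $\x$ remains selected. So the active points form an initial segment, which is bounded by \eqref{sum}. At $t=0$ the point $\x$ has three types. If it is selected there, its cell has $h_i=\delta$, $h_j>\delta$, $h_l>\delta$ and $h_k\ge0$, and \eqref{sum} gives $\delta<6$.

By Lemma \ref{select}(1), the polytopes $P_\tau$ with $\x^i=\x$ divide the active segment into pieces. As $t$ increases, the only inequalities of $P_\tau$ that get tighter are $s_i(\y)\ge0$ and $s_j(\y)\ge0$ for $\y\in\{\x^k,\x^l\}$. So a piece ends when one of these points, say $\y=\x^k$, acquires type $i$ or $j$. Just beyond, $\y$ has only this new type, and it is still selected, since its own label does not affect its selection. By \eqref{gen}, $h(\y)\ne h(\x)$.

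If $h(\y)<h(\x)$, we are at a junction with guest $\x$. With its new label $\y$ excludes $\x$, so the active segment ends here. The same reasoning applies to every junction with guest $\x$.

If $h(\y)>h(\x)$, the new type is $j$, because type $i$ would give $h_i>h_k$. We are then at a junction with host $\x$ and guest $\y$. Just beyond it, $\x$ is still selected and $\y$ is the selected point with label $j$.
\end{proof}

For fixed $\x,\y,i,j,k,l$, we call the set of junctions, if it is not empty, a \emph{seam}. A seam lies on a line parallel to $\f_l$, and we orient it by $\f_l$. It is a finite union of faces of polytopes $P_\tau$, and so it is compact.

\begin{lem}\label{seam}
A seam is a segment, and at its first point $s_l(\y)=0$ or $s_l(\x)=0$. In the latter case, write the first point as $\x+\delta_0\f_k$. Then $\x$ is not selected at $\x+\delta\f_k$ for any $\delta>\delta_0$, and for given $\x,k,l$ there is at most one such seam.
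\end{lem}
\begin{proof}
Take a point of the seam, with a cell in which $\x^k=\y$ and $\x^i=\x$. Move in the direction $-\f_l$ until $s_l(\y)$ or $s_l(\x)$ vanishes. The points $\x$, $\y$ and $\x^l$ keep their types, and $h_j-h_i>0$ is constant. By Lemma \ref{select}(2) with $b=h(\x)$, we stay in the seam. This proves the first assertion.

Let the first point be $\bc_0=\x+\delta_0\f_k$. Suppose that $\x$ is selected at $\x+\delta\f_k$ with $\delta>\delta_0$, and let $\tau$ be a corresponding cell with $\x^i=\x$. At $\bc_0$, the point $\x^k$ of this cell has only type $k$, and $h_j,h_l>h(\x)$. By Lemma \ref{select}(2), no point other than $\x^k$ can be selected before $\x$ at $\bc_0$. But $\y$ is selected before $\x$ and has two types, a contradiction.

Thus $\bc_0$ is determined by $\x$ and $k$. At $\bc_0$ the point $\x$ has types $i,j,l$, so $\y$ is the only point selected before it. Every point with minimal $h$ is selected, and therefore $\y$ is the unique point with minimal $h$ at $\bc_0$. Finally, $j$ is determined as the only type common to $\x$ and $\y$.
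\end{proof}

\section{Translative coverings of tetrahedra}
We use the functions
\[
G(t)=\begin{cases}0,&t\le-1,\\ \frac23+t-\frac{t^3}3,&t\ge-1,\end{cases}
\qquad g(t)=G(\min\{t,1\}),
\]
and
\[
\sigma(t)=\begin{cases}t-\frac{t^3}{12},&0\le t\le2,\\ \frac43,&t\ge2.\end{cases}
\]
Here $G\le\frac43$, the derivative $G'$ is continuous, $-G''(t)\ge2t$ for $t\ne-1$, and $G'(t)\le g'(t)=(1-t^2)_+$. Moreover, $\sigma(t)$ is the largest integral of $g'$ over an interval of length $t$. Hence
\begin{equation}\label{piece}
G(q)-G(q-t)\le\min\{g(q),\sigma(t)\}\qquad(t\ge0).
\end{equation}

Consider a track of $\x$ with a nonempty active segment. Let $p=6-\delta$ and $u$ be the levels of $\x$ at the first and last points of this segment. On side $i$, let $q(t)$ be the level of $\x^j$, and define $q(t)$ symmetrically on side $j$. Put
\[
w=\sum_{\text{two sides}}\int_0^{p-u}\big(G'(q(t))-G'(p-t)\big)\,dt .
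\]
We write $\int_{\mathcal T}$ for the integral over all such tracks, modulo $\Lambda$.

\begin{lem}\label{flux}
We have $\int_{\mathcal T}w\ge72\det\Lambda$.
\end{lem}
\begin{proof}
Fix a cell and put $p_m=6-h_m$. By \eqref{sum}, $\sum p_m\ge6$. Let $F_{ij}$ be the part of $P_\tau$ on which $\x^i$ also has type $j$. It is parallel to $\f_k$ and $\f_l$, and we measure area on it in this basis.

A line in the direction $-\f_i$ enters $P_\tau$ through some $F_{ij}$ and leaves through some $F_{ji}$. Along it, $p_i$ decreases at rate $3$. Therefore
\[
-3\int_{P_\tau}G''(p_i)=\sum_{j:\,j\ne i}\Big(\int_{F_{ji}}G'(p_i)-\int_{F_{ij}}G'(p_i)\Big).
\]
Summing over $i$ and using $-G''(t)\ge2t$, we obtain
\[
36\vol(P_\tau)\le\sum_{i\ne j}\int_{F_{ij}}\big(G'(p_j)-G'(p_i)\big).
\]
Now sum over the cells modulo $\Lambda$. By Corollary \ref{tile}, the left side becomes $36\det\Lambda$. The faces $F_{ij}$ are swept out by the pieces of the tracks, with area element $\frac12\,d\delta\,dt$. So the right side becomes $\frac12\int_{\mathcal T}w$.
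\end{proof}

Next, define
\[
R(u)=\tfrac32\,g\big(\min\{u,\tfrac12\}\big),\qquad
U(p)=\begin{cases}\frac43+\frac{17}{24}p,&0\le p\le\frac12,\\[2pt] \frac{27}{16}+\sigma(p-\frac12),&p\ge\frac12,\end{cases}
\]
and $\Psi=U-G$. Note that $R(u)=1+\frac32u-\frac12u^3$ on $[-1,\frac12]$, and that $R(u)=\frac{27}{16}$ for $u\ge\frac12$.

\begin{lem}\label{U}
For $p\ge0$ and $u\le p$, we have $\sigma(p-u)+R(u)\le U(p)$. Moreover, $\Psi\ge0$ on $[0,\frac12]$, $\Psi\ge\frac{17}{48}$ on $[\frac12,\infty)$, and
\[
\int_0^6\Psi(p)\,dp=\frac{19655}{192}.
\]
\end{lem}
\begin{proof}
Let $p\le\frac12$. If $u\le-1$, the left side is at most $\frac43$. If $u\ge-1$, it is at most
\[
p-u+R(u)=p+1+\tfrac12(u-u^3)\le p+\tfrac{19}{16}\le U(p).
\]
Let $p\ge\frac12$. For $u\ge\frac12$ the inequality is clear. For $|u|\le\frac12$ it follows from the case $u=\frac12$, since $R'\ge\frac98$ there and $\sigma'\le1$. For $u\le-\frac12$ the left side is at most $\frac43+\frac5{16}<\frac{27}{16}$.

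The bounds on $\Psi$ follow from $G\le\frac43$. Finally, $\int_0^6G=-86$ and
\[
\int_0^6U=\frac{145}{192}+\frac{11}2\cdot\frac{145}{48}-1=\frac{3143}{192}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
First, we estimate $w$ on a single track. Consider one side, with division points $t_1<\dots<t_r$, and put $t_{r+1}=p-u$. Let $u_\nu$ be the level of the guest at $t_\nu$. On each piece $q$ decreases at unit rate, and by Lemma \ref{track}(2) it starts from $u_\nu$ at $t_\nu$. By \eqref{piece}, the integral of $G'(q)$ over the first piece is at most $\sigma(t_1)$. Over $[t_\nu,t_{\nu+1}]$ it is at most
\[
\min\{g(u_\nu),\sigma(t_{\nu+1})\}\le\min\{g(u_\nu),\sigma(t_\nu)\}+\sigma(t_{\nu+1})-\sigma(t_\nu).
\]
Adding over both sides gives
\begin{equation}\label{w}
w\le2\sigma(p-u)+2G(u)-2G(p)+\sum_{\text{division points}}\min\{g(u_\nu),\sigma(t_\nu)\}.
\end{equation}

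Second, we move each term of the last sum from the track of the host to the track of the guest. By Lemma \ref{track}(1), the junction is the last active point of the guest's track, and $u_\nu$ is the final level there. A displacement $\eta\f_l$ along a seam changes $s_l$ by $\eta$ for both host and guest, and it leaves their other coordinates $s_m$ fixed. So the measure $d\delta$ equals $d\eta$ for both, and this transfer preserves the measure.

For a track in $\mathcal T$, let $t^*$ be the parameter of its last active point on the track of the host, and put
\[
\omega=2G(u)+\min\{g(u),\sigma(t^*)\}-2R(u).
\]
By \eqref{w} and Lemma \ref{U},
\begin{equation}\label{total}
\int_{\mathcal T}w\le\int_{\mathcal T}2\Psi(p)+\int_{\mathcal T}\omega .
\end{equation}

Third, we evaluate $\int_{\mathcal T}\omega$ seam by seam. Parametrize a seam by the displacement $\eta\f_l$ from its first point, so that $u=u_0-\eta$. Where $u\le\frac12$ we have $G(u)=g(u)$, and hence $\omega\le0$. Where $u\ge\frac12$, write $v=1-u$ and $\phi(v)=v^2-\frac13v^3\ge0$. Then $G(u)=\frac43-\phi(v)$, and
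\begin{equation}\label{omega}
\omega\le\tfrac58-2\phi(v)-\big(\tfrac43-\sigma(t^*)\big)\le\tfrac58 .
\end{equation}
By Lemma \ref{seam} there are two cases.

\smallskip
\noindent\textbf{Case 1. The seam starts with $s_l(\y)=0$.} Then $t^*\le2s_l(\y)=2\eta$. Suppose that the part of the seam with $u\ge\frac12$ is $0\le\eta\le s$, where $s>0$. On it, $v$ runs through an interval of length $s$ with midpoint $v_0\le\frac12(1-s)$. The mean of $2\phi(v)$ over this interval is
\[
2\phi(v_0)+\frac{s^2}6(1-v_0)\ge\frac{s^2(1+s)}{12}.
\]
The mean of $\frac43-\sigma(2\eta)$ is $\frac43-s+\frac16s^3$ for $s\le1$, and $\frac1{2s}$ for $s\ge1$.

For $s\le1$, the sum of the two means is at least $\frac43-s+\frac1{12}s^2+\frac14s^3$. This function decreases on $[0,1]$, so it is at least $\frac23>\frac58$. For $s\ge1$, the sum is at least
\[
\frac{s^2}6+\frac1{4s}+\frac1{4s}\ge3\Big(\frac1{96}\Big)^{1/3}>\frac58 .
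\]
By \eqref{omega}, the integral of $\omega$ over the seam is at most $0$.

\smallskip
\noindent\textbf{Case 2. The seam starts at $\x+\delta_0\f_k$.} Here $u_0=6-\delta_0$. By \eqref{omega} and Lemma \ref{U}, the integral of $\omega$ over the seam is at most
\[
\tfrac58\big(u_0-\tfrac12\big)_+\le\int_0^{u_0}2\Psi(p)\,dp .
\]
By Lemmas \ref{track}(1) and \ref{seam}, the tracks of $\x$ in the family $(k,l)$ with $p<u_0$ do not belong to $\mathcal T$. Also, this is the only seam of this kind for $\x,k,l$. We charge its integral to these missing tracks.

\smallskip
It follows that each of the twelve families of each point contributes at most $\int_0^62\Psi$ to the right side of \eqref{total}. With Lemma \ref{flux}, we get
\[
72\det\Lambda\le24\,|X/\Lambda|\int_0^6\Psi(p)\,dp .
\]
The density of the covering therefore satisfies
\begin{equation}\label{final}
\frac{243}4\rho\ge\frac{729}{4\int_0^6\Psi}=\frac{34992}{19655}.
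\end{equation}
By Lemma \ref{generic}, this proves the theorem.
\end{proof}

\begin{rem}
With $p^3/3$ in place of $\Psi(p)$, the bound \eqref{final} would be exactly $27/16$. The gain comes from two facts. Each track pays for only one division point, and a seam must extend back to where its division points are of little use.
\end{rem}

\section{Translative coverings of simplices}
In this section, inequalities between vectors in $\E^n$ are understood coordinatewise, and $|\bu|=u_1+\dots+u_n$. We need a classical correlation inequality.

\begin{lem}[Harris \cite{Harris}; see also \cite{Esary}]\label{harris}
Let $\bv$ be a random vector with independent real coordinates, and let $A_1,\dots,A_r$ be events that are increasing in $\bv$. Then
\[
\Pr(A_1\cap\dots\cap A_r)\ge\Pr(A_1)\cdots\Pr(A_r).
\]
\end{lem}

\begin{lem}\label{mean}
Let $Y\subset\E^n$ be a periodic set with $\rho>0$ points per unit volume, and put
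\[
\mu(\bc)=\min\{|\y-\bc|:\ \y\in Y,\ \y\ge\bc\}.
\]
With $L$ and $\varepsilon$ as in Theorem \ref{high}, the mean value $\bar\mu$ of $\mu$ satisfies
\[
\bar\mu\ge\Big(\frac{n!}\rho\Big)^{1/n}\Big(1-\frac{\gamma+\varepsilon}n\Big).
\]
\end{lem}
\begin{proof}
By scaling, we may assume that $\rho=n!/n^n$. Put $\beta=n/L\ge1$. Choose $\bc$ uniformly in a period of $Y$. Independently, choose $\bv$ with independent exponential coordinates of mean $1/\beta$. The random variable
\[
Z=\min\{|\y-\bc|:\ \y\in Y,\ \y\ge\bc+\bv\}=\mu(\bc+\bv)+|\bv|
\]
has mean $\bar\mu+L$.

Put $\pi(\bu)=\Pr(\bv\le\bu)$. Fix $\bc$ and a real number $t$. The event $Z>t$ is the intersection of the increasing events $\bv\not\le\y-\bc$, taken over the finitely many $\y\ge\bc$ with $|\y-\bc|\le t$. We apply Lemma \ref{harris}, and then average over $\bc$ using Jensen's inequality. This gives
\[
\log\Pr(Z>t)\ge\rho\int_{\bu\ge0,\,|\bu|\le t}\log(1-\pi(\bu))\,d\bu
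=-\sum_{k\ge1}\frac\rho k\int_{\bu\ge0,\,|\bu|\le t}\pi(\bu)^k\,d\bu .
\]

Let $\bv^{(k)}$ be the coordinatewise maximum of $k$ independent copies of $\bv$. Then $\pi(\bu)^k=\Pr(\bv^{(k)}\le\bu)$. Writing $\mathsf E$ for expectation and using $x_+\le e^{x-1}$, we find
\[
\rho\int_{\bu\ge0,\,|\bu|\le t}\pi(\bu)^k\,d\bu
=\mathsf E\Big(\frac{t-|\bv^{(k)}|}n\Big)_+^n
\le e^{t-n}\,\mathsf E\,e^{-|\bv^{(k)}|}.
\]
Each of the $n$ coordinates contributes to the last expectation the factor
\[
\int_0^1kx^{k-1}(1-x)^{1/\beta}\,dx=\prod_{j=1}^k\Big(1+\frac1{j\beta}\Big)^{-1}.
\]
Consequently, for every real $t$,
\[
\Pr(Z>t)\ge\exp(-Ce^{t-n}),\qquad
C=\sum_{k\ge1}\frac1k\prod_{j=1}^k\Big(1+\frac1{j\beta}\Big)^{-n}.
\]
The function $\exp(-Ce^{t-n})$ is the tail of $n+\log(W/C)$, where $W$ is exponential with mean $1$. Since $\mathsf E\log W=-\gamma$, we obtain
\[
\bar\mu+L\ge n-\gamma-\log C .
\]

It remains to bound $C$. Bernoulli's inequality gives $(1+\frac1{j\beta})^\beta\ge1+\frac1j$, and so
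\[
\Big(1+\frac Ln\Big)^nC\le1+\sum_{k\ge2}\frac1k\Big(\frac2{k+1}\Big)^L
\le1+\Big(\frac23\Big)^{L-1}\sum_{k\ge2}\frac2{k(k+1)}=1+\Big(\frac23\Big)^{L-1}.
\]
As $n\log(1+L/n)\ge L-L^2/(2n)$, it follows that $\log C\le-L+\varepsilon$. Hence $\bar\mu\ge n-\gamma-\varepsilon$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{high}}]
Take a covering as in Lemma \ref{generic} with $d=1$. Its density is $(n+1)\rho/n!$. Let $\mu_m(\bc)$ be the least value of $h(\x)$ over the points $\x\in X$ of type $m$ at $\bc$. By Lemma \ref{select}(1) and \eqref{sum},
\[
\mu_0(\bc)+\dots+\mu_n(\bc)\le n+1
\]
for every $\bc$. So some $\mu_m$ has mean value at most $1$.

Use the vectors $-\f_j$, $j\ne m$, as a basis of $H$. These coordinates preserve volume, and in them $\mu_m$ is the function $\mu$ of Lemma \ref{mean} for $Y=X$. Since $\varepsilon$ is convex in $L$, checking $L=1$ and $L=n$ shows that $\gamma+\varepsilon<n$. Therefore
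\[
\frac\rho{n!}\ge\Big(1-\frac{\gamma+\varepsilon}n\Big)^n,
\]
which is the first assertion. For $n\ge5$ we may take $L=3\log n$. Then $\varepsilon=O(n^{-1}\log^2n)$, and the second assertion follows.
\end{proof}

\begin{rem}
With $L=5$, Theorem \ref{high} is stronger than \eqref{WX} for all $n\ge60$. For a Poisson process of intensity $\rho$, the mean of $\mu$ is $(n!/\rho)^{1/n}\Gamma(1+1/n)$, and $\Gamma(1+1/n)^n\to e^{-\gamma}$. So one should not expect a larger constant from Lemma \ref{mean} alone.
\end{rem}

\end{document}
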